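\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[all]{xy}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sub}{sub}

\theoremstyle{definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{mainthm}{Theorem}

\title{Chern polynomials and subgroups of $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
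Morava $E$-theory turns a complex vector bundle into a divisor on a formal
group, with the Chern polynomial as its equation. Strickland \cite{etheorysym}
showed that, modulo transfers, the permutation representation of
$\Sigma_{p^k}$ is turned into the universal subgroup of order $p^k$. Character
theory, due to Hopkins, Kuhn, and Ravenel \cite{hkr} and extended to
intermediate heights by Stapleton \cite{tgcm}, splits the $E$-theory of a
finite group, after a base change, into pieces coming from centralizers.

In \cite{subpdiv}, Stapleton determined which subgroups are classified by each
piece of Strickland's ring. His proof compares the subgroup scheme with schemes
of level structures, by way of the transitive abelian subgroups of
$\Sigma_{p^k}$, and a separate study of centralizers decides which pieces
vanish. Schlank and Stapleton \cite{ss} later proved a version with
coefficients in $E$-theory itself, using freeness theorems and a reduction to
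height one. One of those freeness theorems now has a short proof \cite{free}.

In this paper we deduce the main theorem of \cite{subpdiv} from one
observation: at a closed point, the character of a Chern polynomial is an
explicit product of linear factors. The subgroup classified by the point can
then be read off from the roots.

We need some notation for the statements. Fix a prime $p$ and integers
$0\leq t<n$. Let $E=E_n$, let $\G$ be its $p$-divisible group over
$\Spec(E^0)$, and let $L=L_{K(t)}E$. Put $\La=\Z_p^{n-t}$, with Pontryagin dual
$\La^*=(\Q_p/\Z_p)^{n-t}$. Over the $L^0$-algebra $C_t$ of \cite{tgcm} there is
a splitting
\begin{equation}\label{split}
C_t\otimes\G\cong\G_{C_t}\oplus\La^*,
\end{equation}
where $\G_{C_t}$ comes from the formal group of $L$. Write
$C_t^*(Y)=C_t\otimes_{L^0}L^*(Y)$. For a finite group $G$, a finite $G$-CW
complex $X$, and a continuous homomorphism $\al\colon\La\to G$, let
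$X_{hG}=EG\times_GX$, and let $X^\al$ and $Z_\al=Z_G(\al)$ be the fixed points
and the centralizer of $\im\al$. The character map has one component
\[
\Phi_G[\al]\colon E^*(X_{hG})\longrightarrow C_t^*((X^\al)_{hZ_\al})
\]
for each conjugacy class $[\al]$. We first reprove the transfer formula.

\begin{mainthm}[{\cite[Theorem 2.18]{subpdiv}}]
If $H\subseteq G$ and $y\in E^*(X_{hH})$, then
\[
\Phi_G[\al](\Tr y)=\sum_{[gH]\in(G/H)^\al/Z_\al}
\Tr\big(\Phi_H[g^{-1}\al g](y)\big).
\]
\end{mainthm}

Let $I_{tr}\subseteq E^0(BG)$ be the image of the transfer from $H$. Let
$I_{tr}^{[\al]}\subseteq C_t^0(BZ_\al)$ be the sum of the images of the
transfers that occur in the formula when $X=*$, namely those from
$Z_\al\cap gHg^{-1}$ for $gH\in(G/H)^\al$. Set
\[
R_\al=C_t^0(BZ_\al)/I_{tr}^{[\al]}.
\]
We write $\sub_k$ and $\sub_{\leq k}$ for the schemes of subgroups of order
$p^k$ and of order at most $p^k$. The main theorem is the following.

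\begin{mainthm}[{\cite[Theorem 3.11]{subpdiv}}]
Let $G=\Sigma_{p^k}$ and $H=\Sigma_{p^{k-1}}^{\times p}$, where $k\geq1$. The
character map and Strickland's theorem induce an isomorphism $\Psi$, and the
triangle
\[
\xymatrix{\coprod_{[\al]}\Spec(R_\al)\ar[r]^-{\Psi}_-{\cong}\ar[d] &
\sub_k(\G_{C_t}\oplus\La^*)\ar[dl]^{\pi}\\ \sub_{\leq k}(\La^*) &}
\]
commutes. Here $\pi$ projects a subgroup to $\La^*$, and the vertical map is
constant on $\Spec(R_\al)$, with value the image of
$\al^*\colon(\im\al)^*\to\La^*$.
\end{mainthm}

The same argument shows which $R_\al$ vanish and identifies each fiber of $\pi$
with a single $\Spec(R_\al)$. Apart from standard properties of transfers and
Chern classes, we assume only the character theory of \cite{tgcm} and
Strickland's theorem, both of which are needed to define $\Psi$. Level
structures, detection on abelian subgroups, the flatness of $C_t$, and the
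structure of the centralizers are not used.

\paragraph{Acknowledgments}
The theorems above are Stapleton's, and several ideas in our proofs are also
borrowed. Strickland already studies the divisor of the permutation
representation with height zero characters \cite[Section 9]{etheorysym}. The
closest precedent for Lemma \ref{key} is \cite[Section 3]{ss}, which describes
the character map of a unitary group in terms of divisors. Separating the fixed
and non-fixed parts of a covering is the method of \cite[Theorem D]{hkr} and
\cite{subpdiv}, and discarding the second part by means of an invertible Euler
class is the classical localization argument, as in \cite{as}. A much more
general transfer formula, for $\pi$-finite spaces, was indicated by Lurie
\cite{ell3} and proved by Ben-Moshe \cite{benmoshe} using tempered
ambidexterity. What we add is the reduction to closed points and the comparison
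of multiplicities there.

\section{Characters and Transfer Maps}
After recalling the character map, we evaluate it on Chern polynomials at
closed points and deduce the transfer formula.

\subsection{Recollections}
The following constructions are in Sections 2 and 3 of \cite{tgcm}. Fix a
complex orientation $x$ of $E$ in degree zero. It embeds
$\G[p^r]=\Spec E^0(B\Z/p^r)$ in the affine line as the zero scheme of a monic
polynomial. Over $L^0$, the quotient of $\G[p^r]$ by the $p^r$-torsion in the
formal group of $L$ is a finite \'etale group scheme $\G_{et}[p^r]$.

Let $\La_r=\La/p^r\La$. The finite free $E^0$-algebra $E^0(B\La_r)$ carries the
universal homomorphism $\La_r^*\to\G[p^r]$, which sends a character $\chi$ to
the point whose coordinate is the Euler class $e(\chi)$. Let
\[
\Spec(C_t^{(r)})\subseteq\Spec\big(L^0\otimes_{E^0}E^0(B\La_r)\big)
\]
be the open subscheme on which the image of every $\chi\neq0$ in
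$\G_{et}[p^r]$ avoids the zero section. Then $C_t=\colim_rC_t^{(r)}$. This ring
is nonzero, and the universal homomorphisms give the summand $\La^*$ in
\eqref{split}. Thus the image $x_\chi\in C_t$ of $e(\chi)$ is the coordinate of
the point $(0,\chi)$. In particular $x_0=0$, and the $x_\chi$ remain distinct
under any map from $C_t$ to a field.

For a space $Y$, the K\"unneth isomorphism gives a ring map
\[
\kappa\colon E^*(B\La_r\times Y)\cong E^0(B\La_r)\otimes_{E^0}E^*(Y)
\longrightarrow C_t^*(Y).
\]
It is natural for stable maps in $Y$, and so for transfers. Choose $r$ such
that all $\al\colon\La\to G$ factor through $\La_r$. The inclusion
$X^\al\subseteq X$ and the homomorphism
\begin{equation}\label{mult}
\La_r\times Z_\al\longrightarrow G,\qquad(l,c)\mapsto\al(l)c,
\end{equation}
induce $\ev_\al\colon B\La_r\times(X^\al)_{hZ_\al}\to X_{hG}$. By definition,
$\Phi_G[\al]=\kappa\circ\ev_\al^*$.

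\begin{thm}[{\cite[Main Theorem]{tgcm}}]\label{character}
For every finite $G$-CW complex $X$, the maps $\Phi_G[\al]$ induce an
isomorphism
\[
C_t\otimes_{E^0}E^*(X_{hG})\cong\prod_{[\al]}C_t^*((X^\al)_{hZ_\al}).
\]
\end{thm}

\subsection{Chern polynomials at closed points}
The Chern polynomial of a complex representation $W$ of dimension $d$ is
\[
P_W(x)=\sum_{i=0}^d(-1)^ic_i(W)\,x^{d-i}.
\]
It commutes with restriction and takes direct sums to products. Its constant
term is $\pm e(W)$, and it equals $x-e(W)$ when $d=1$.

\begin{lemma}\label{key}
Let $Z$ be a finite group, let $W$ be a representation of $\La_r\times Z$, and
let $m_\chi$ be the multiplicity of $\chi$ in $W|_{\La_r}$. For every maximal
ideal $\m$ of $C_t^0(BZ)$,
\[
\kappa(P_W)\equiv\prod_{\chi\in\La_r^*}(x-x_\chi)^{m_\chi}\pmod{\m}.
\]
In particular, $\kappa(e(W))$ is a unit if $W^{\La_r}=0$.
\end{lemma}
\begin{proof}
The zero section of $\G_{et}[p^r]$ is open, so avoiding it is also a closed
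condition. Hence $C_t^{(r)}$ is a direct factor of a finite $L^0$-algebra. It
follows that $C_t$ is integral over $L^0$ and that $C_t^0(BZ)$ is integral over
$L^0(BZ)$. Thus $\m$ contracts to a maximal ideal of $L^0(BZ)$.

Write $L^0(BZ)=L^0\oplus J$, where $J$ is the reduced cohomology. An element of
$1+J$ is a map from $BZ$ to the component of $1$ in $\Omega^\infty L$. That
component is a connected $H$-space under multiplication, so the element is a
unit. Therefore $J$ lies in every maximal ideal of $L^0(BZ)$, and $\m$ contains
$C_t\otimes_{L^0}J$.

Consequently each element of $C_t^0(BZ)$ is congruent modulo $\m$ to its
restriction to the base point of $BZ$. For $\kappa(P_W)$ this restriction is
$\kappa(P_{W|_{\La_r}})=\prod(x-x_\chi)^{m_\chi}$. If $m_0=0$, the constant
term of this product is nonzero modulo every $\m$, which gives the last claim.
\end{proof}

\subsection{The transfer formula}
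Transfers for finite coverings commute with pullback, add over disjoint unions,
and satisfy the projection formula \cite[Chapter 4]{adams}.

\begin{prop}\label{square}
For a finite $G$-set $S$, the following square commutes:
\[
\xymatrix@C=4em{E^*((S\times X)_{hG})\ar[r]^-{\Phi_G[\al]}\ar[d]_{\Tr} &
C_t^*((S^\al\times X^\al)_{hZ_\al})\ar[d]^{\Tr}\\
E^*(X_{hG})\ar[r]^-{\Phi_G[\al]} & C_t^*((X^\al)_{hZ_\al}).}
\]
\end{prop}
\begin{proof}
Let $\Gamma=\La_r\times Z_\al$ act through \eqref{mult}, and put
$S'=S\setminus S^\al$. The pullback of the covering
$(S\times X)_{hG}\to X_{hG}$ along $\ev_\al$ has total space
\[
(S\times X^\al)_{h\Gamma}=
\big(B\La_r\times(S^\al\times X^\al)_{hZ_\al}\big)\ \amalg\
(S'\times X^\al)_{h\Gamma}.
\]
So $\ev_\al^*\Tr(y)=\Tr(\ev_\al^*y)+\Tr(y')$, where $y'$ is the pullback of $y$
to the second piece. The map $\kappa$ takes the first term to
$\Tr(\Phi_G[\al](y))$. We must show that it kills the second.

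Consider the $\Gamma$-representation $W=\C[S]/\C[S]^{\La_r}$. The evident
equivariant map $S'\to W$ misses zero. Hence the bundle associated to $W$ has a
nowhere vanishing section over $(S'\times X^\al)_{h\Gamma}$, and $e(W)$ pulls
back to zero there. By the projection formula, $e(W)\Tr(y')=0$. Since
$W^{\La_r}=0$, Lemma \ref{key} shows that $\kappa(e(W))$ is a unit in
$C_t^0(BZ_\al)$, and so also in $C_t^0((X^\al)_{hZ_\al})$. Thus
$\kappa(\Tr y')=0$.
\end{proof}

\begin{cor}\label{quotient}
For $H\subseteq G$, the character map induces an isomorphism
\[
C_t\otimes_{E^0}E^0(BG)/I_{tr}\cong\prod_{[\al]}R_\al.
\]
\end{cor}
\begin{proof}
Take $X=*$ and $S=G/H$ in Proposition \ref{square}. The stabilizer of $gH$ in
$Z_\al$ is $Z_\al\cap gHg^{-1}$, so in degree zero the vertical maps have
images $I_{tr}$ and $I_{tr}^{[\al]}$. Tensor the left column with $C_t$ and
take the product of the right columns over $[\al]$. The horizontal maps become
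isomorphisms by Theorem \ref{character}. Now pass to cokernels.
\end{proof}

This is all that the main theorem requires. To obtain the explicit formula, we
write Proposition \ref{square} one orbit at a time.

\begin{thm}\label{transfer}
If $H\subseteq G$ and $y\in E^*(X_{hH})$, then
\[
\Phi_G[\al](\Tr y)=\sum_{[gH]\in(G/H)^\al/Z_\al}
\Tr\big(\Phi_H[g^{-1}\al g](y)\big).
\]
With $\beta=g^{-1}\al g$, the transfer in the summand of $[gH]$ is along the
map $(X^\beta)_{hZ_H(\beta)}\to(X^\al)_{hZ_\al}$ given by $z\mapsto gz$ and
$c\mapsto gcg^{-1}$.
\end{thm}
\begin{proof}
Let $S=G/H$ and identify $X_{hH}$ with $(S\times X)_{hG}$ by $z\mapsto(H,z)$.
If $gH\in S^\al$, then $\beta$ lands in $H$, and the stabilizer of $gH$ in
$Z_\al$ is $gZ_H(\beta)g^{-1}$. So $z\mapsto(gH,gz)$ and $c\mapsto gcg^{-1}$
identify $(X^\beta)_{hZ_H(\beta)}$ with the part of
$(S^\al\times X^\al)_{hZ_\al}$ belonging to the orbit of $gH$. On this part,
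$\ev_\al$ is induced by
\[
z\mapsto g\cdot(H,z),\qquad
(l,c)\mapsto\al(l)gcg^{-1}=g\,\beta(l)c\,g^{-1}.
\]
It is therefore conjugate, and hence homotopic, to $\ev_\beta$. Thus
$\Phi_G[\al](y)$ restricts there to $\Phi_H[\beta](y)$. Apply Proposition
\ref{square} and sum over the orbits.
\end{proof}

\section{The Pieces of the Subgroup Scheme}
We now apply Lemma \ref{key} to the permutation representation $V=\C^{p^k}$ of
$G=\Sigma_{p^k}$. From here on $H=\Sigma_{p^{k-1}}^{\times p}$, and we may take
$r=k$.

\subsection{Recollections}
A point of $\sub_k(\G)$ with values in an $E^0$-algebra $R$ is a closed
subgroup scheme of $R\otimes\G[p^k]$ that is finite locally free of rank $p^k$.
This definition commutes with base change.

\begin{thm}[{\cite[Section 9]{etheorysym}}]\label{strickland}
Over $E^0(B\Sigma_{p^k})/I_{tr}$, the equation $P_V(x)=0$ defines a subgroup of
$\G$ of order $p^k$. Its classifying map
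\[
\Spec(E^0(B\Sigma_{p^k})/I_{tr})\longrightarrow\sub_k(\G)
\]
is an isomorphism.
\end{thm}

Strickland works with formal schemes, but this makes no difference. The functor
$\sub_k(\G)$ is a closed subscheme of the scheme of monic degree $p^k$ factors
of the equation of $\G[p^k]$, so it is finite over $E^0$. A finite $E^0$-scheme
is determined by its points in complete Noetherian local $E^0$-algebras.

Corollary \ref{quotient}, Theorem \ref{strickland}, and \eqref{split} combine
to give the isomorphism
\[
\Psi\colon\coprod_{[\al]}\Spec(R_\al)\cong C_t\otimes\sub_k(\G)\cong
\sub_k(\G_{C_t}\oplus\La^*).
\]
A finite locally free subgroup of $R\otimes(\G_{C_t}\oplus\La^*)$ is the
disjoint union of its parts lying over the elements of $\La^*$. Its projection,
at a point of $\Spec(R)$, consists of those elements whose part has positive
rank there. Ranks are locally constant, so the projection is too. This locally
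constant function is the map $\pi$ to the constant scheme
$\sub_{\leq k}(\La^*)$.

\subsection{An example}
The case $p=k=2$, $t=n-1$, which is also worked out in \cite{subpdiv}, shows
how the proof goes. Here $[\al]$ is a cycle type in $\Sigma_4$ and
$\La_2^*=\Z/4$. By Lemma \ref{key}, the image of $P_V$ at a closed point is as
follows:
\[
\begin{array}{c|c|c|c}
e & (12) & (12)(34) & (1234)\\ \hline
x^4 & x^3(x-x_2) & x^2(x-x_2)^2 & x(x-x_1)(x-x_2)(x-x_3)
\end{array}
\]
The second polynomial cannot define a group, because its roots have different
multiplicities. So $R_{(12)}=0$. The roots of the other three are indexed by
the subgroups of $\Z/4$ of orders $1$, $2$, and $4$, and these are the values
of $\pi$.

\subsection{The fibers of the projection}
A map $\al\colon\La\to\Sigma_{p^k}$ makes $\{1,\ldots,p^k\}$ into a $\La$-set.
As in \cite{ss}, we call $\al$ \emph{monotypical} if all of the orbits are
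isomorphic. This is the condition that \cite{subpdiv} expresses as a
factorization through a diagonal. Note that $\im\al^*$ is the group of
characters of $\La$ that are trivial on $\ker\al$.

\begin{thm}\label{main}
The function $\pi\circ\Psi$ is constant on $\Spec(R_\al)$, with value
$\im\al^*$. That is, the triangle in the introduction commutes. Moreover,
$R_\al=0$ unless $\al$ is monotypical.
\end{thm}
\begin{proof}
Let $\La/U_1,\ldots,\La/U_d$ be the orbits of $\al$. The representation
$\C[\La/U_i]$ is the sum of the characters trivial on $U_i$, each taken once.
So the multiplicity of $\chi$ in the restriction of $V$ along $\al$ is
\[
m_\chi=\#\{i:\chi\text{ is trivial on }U_i\}.
\]
In particular $m_0=d$.

Take a closed point of $\Spec(R_\al)$, with residue field $K$, and let $\HH$ be
the subgroup that $\Psi$ assigns to it. By Theorem \ref{strickland}, the
equation of $\HH$ is the image of $\Phi_G[\al](P_V)$ in $K[x]$. Lemma
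\ref{key}, applied to the restriction of $V$ along \eqref{mult}, gives
\[
\HH=\Spec\Big(K[x]\Big/\prod_\chi(x-x_\chi)^{m_\chi}\Big).
\]
Thus the points of $\HH$ are the rational points $(0,\chi)$ with $m_\chi>0$,
and the local ring at $(0,\chi)$ has length $m_\chi$. Translation by such a
point is an automorphism of the scheme $\HH$, so $m_\chi=m_0=d$ whenever
$m_\chi>0$. In other words, a character that is trivial on one $U_i$ is trivial
on all of them. Hence the $U_i$ all equal their intersection $\ker\al$. So
$\al$ is monotypical, and the projection of $\HH$ to $\La^*$ is
\[
\{\chi:m_\chi>0\}=\im\al^*.
\]

Since $\pi\circ\Psi$ is locally constant, the set on which it differs from
$\im\al^*$ is closed in $\Spec(R_\al)$. It contains no closed point, so it is
empty. Likewise, if $\al$ is not monotypical, then $R_\al$ has no maximal ideal
and is zero.
\end{proof}

We conclude by recovering Lemma 3.10 and Corollary 3.12 of \cite{subpdiv}.

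\begin{cor}
The assignment $[\al]\mapsto\im\al^*$ is a bijection from the monotypical
classes to $\sub_{\leq k}(\La^*)$. For monotypical $\al$, the map $\Psi$
restricts to an isomorphism
\[
\Spec\big(C_t^0(BZ_\al)/I_{tr}^{[\al]}\big)\cong\pi^{-1}(\im\al^*).
\]
If $t>0$, all of these schemes are nonempty. If $t=0$, the nonempty ones are
those for which $\al$ is transitive.
\end{cor}
\begin{proof}
Let $A\subseteq\La^*$ have order $p^j\leq p^k$, and let $U\subseteq\La$ be its
annihilator. Exactly one monotypical class has $\im\al^*=A$, namely the union
of $p^{k-j}$ copies of $\La/U$. By Theorem \ref{main}, the fiber of
$\pi\circ\Psi$ over $A$ is the piece indexed by this class.

Suppose that $t>0$. The ring $L^0$ is $p$-complete and $C_t$ is integral over
it, so the residue field $K$ at a closed point of $\Spec(C_t)$ has
characteristic $p$. The kernel $F$ of the $(k-j)$-fold Frobenius on
$K\otimes\G_{C_t}$ has order $p^{k-j}$, and $F\oplus A$ is a point of
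$\pi^{-1}(A)$. If $t=0$, then $\G_{C_t}=0$, so $\pi^{-1}(A)$ is nonempty
exactly when $j=k$.
\end{proof}

\end{document}
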